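\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\title{Odd colorings of planar graphs\\ with additional vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper vertex coloring is odd if every non-isolated vertex has some color an odd number of times in its neighborhood. Petru\v{s}evski and \v{S}krekovski showed that planar graphs are odd $9$-colorable, and the best bound known today is $7$. We prove that $7$ colors still suffice after a vertex with an arbitrary neighborhood is added to a planar graph. The previous bound for these graphs was $9$. For $t\geq302$ added vertices we obtain the optimal bound $t+4$. The conjectured bound $5$ for planar graphs remains open.
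\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and undefined notation is as in~\cite{BonMur08}. Given a vertex coloring of a graph $G$, call a vertex $v$ \textit{satisfied} if it is isolated or some color occurs an odd number of times in $N(v)$. A proper coloring is \textit{odd} if it satisfies all vertices. The least number of colors in an odd coloring of $G$ is the \textit{odd chromatic number} $\chi_o(G)$. This parameter was introduced by Petru\v{s}evski and \v{S}krekovski~\cite{PetSkr22}, whose main theorem states that $\chi_o(G)\leq9$ for planar $G$. They noted that $\chi_o(C_5)=5$ and proposed the following.

\begin{conjecture}[\cite{PetSkr22}]
\label{conj:five}
Planar graphs are odd $5$-colorable.
\end{conjecture}

After partial results of Caro, Petru\v{s}evski and \v{S}krekovski~\cite{CarPetSkr22}, the bound was lowered to $8$ by Petr and Portier~\cite{PetPor23}. Fabrici et al.~\cite{FabLuzRinSot23} obtained $8$ even for \textit{proper conflict-free} colorings, where some color has to occur exactly once in each nonempty neighborhood. The current record of $7$, for both kinds of coloring, is due to Jim\'enez, Lintzmayer and Sambinelli~\cite{JimLinSam26}. Beyond the plane, they proved that $\chi_o\leq7$ for $K_5$-minor-free graphs and $\chi_o\leq9$ for $K_6$-minor-free graphs. The bound $9$ is also known for the torus~\cite{Met22,TiaYin23}.

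\medskip

A graph is \textit{$t$-apex} if it can be made planar by deleting at most $t$ vertices, and \textit{apex} means $1$-apex. These classes are minor-closed. Apex graphs may contain $K_5$ but have no $K_6$-minor, so~\cite{JimLinSam26} gives the bound $9$ for them, and we know of no better one in the literature. The added vertex causes two difficulties: it needs a color that is missing from an arbitrary set of vertices, and it imposes a parity condition on that set. Our main result is that neither costs a color.

\begin{theorem}
\label{thm:main}
If a graph $G$ has a vertex $y$ such that $G-y$ is planar, then $\chi_o(G)\leq7$.
\end{theorem}

Theorem~\ref{thm:main} contains the planar bounds on $\chi_o$ quoted above. Its gain over~\cite{JimLinSam26} lies in the class of graphs: we do not prove Conjecture~\ref{conj:five}, nor the bound $6$ for all planar graphs.

The complete graph $K_{t+4}$ is $t$-apex, so $t$-apex graphs may need $t+4$ colors even for a proper coloring. For large $t$ the parity condition adds nothing to this.

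\begin{theorem}
\label{thm:many}
Let $G$ be a graph, and let $Y$ be a set of $t\geq5$ vertices such that $G-Y$ is planar.
\begin{itemize}
\item[$(i)$] $G$ has a proper $(t+4)$-coloring that satisfies every vertex outside $Y$.
\item[$(ii)$] If $t\geq302$, then $\chi_o(G)\leq t+4$.
\end{itemize}
In both parts the number $t+4$ is best possible.
\end{theorem}

A vertex of odd degree is satisfied by every coloring. Hence, by $(i)$, the nine colors of~\cite{PetSkr22} suffice for every graph that becomes planar after deleting five vertices of odd degree.

We follow the plan of~\cite{JimLinSam26}, which in turn builds on Abel et al.~\cite{Abe18}. A few independent sets, the first of them grown greedily along a connected subgraph, satisfy all vertices outside them. Their own vertices are then satisfied by contracting edges and applying the Four Color Theorem. There are two new ingredients in Theorem~\ref{thm:main}. One is a growth process that lets $y$ share its color with the first independent set. The other is a choice of the second set whose parity on $N(y)$ can be switched without harming any vertex.

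Theorems~\ref{thm:main} and~\ref{thm:many} are proved in Sections~2 and~3. Section~4 contains two short related results and some open problems.

\section{Proof of Theorem~\ref{thm:main}}

We begin with three known tools, and include their short proofs. The first is the reduction used in~\cite[Claim~1]{PetSkr22}.

\begin{lemma}
\label{lem:degree}
In a minor-closed class, let $G$ be a graph of minimum order with $\chi_o(G)>q$, where $q\geq1$. Then $G$ is connected and $\delta(G)\geq q/2$.
\end{lemma}

\begin{proof}
Clearly $G$ is connected and has more than $q$ vertices. Suppose that $2d(v)<q$, and contract $v$ into a neighbor $w$. An odd $q$-coloring of the resulting graph gives a proper coloring of $G-v$. It satisfies, in $G$, every vertex outside $N[v]$, and the color of $w$ occurs exactly once in $N(v)$. Each neighbor $x$ of $v$ forbids at most two colors at $v$: its own color, and the only color with an odd number of occurrences in $N(x)\setminus\{v\}$, if there is just one. So the coloring extends to an odd $q$-coloring of $G$, a contradiction.
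\end{proof}

The second is the contraction device of~\cite{Abe18}; see also~\cite[Section~3]{JimLinSam26}.

\begin{lemma}
\label{lem:contract}
Let $P$ be a planar graph and $C\subseteq V(P)$. Then $P-C$ has a proper $4$-coloring such that, for every $v\in C$ with a neighbor outside $C$, some color occurs exactly once in $N_P(v)\setminus C$.
\end{lemma}

\begin{proof}
Contract each such $v$ into a neighbor $a_v\notin C$, and delete the other vertices of $C$. The result is a planar supergraph of $P-C$ on the same vertex set, in which $a_v$ is adjacent to all other vertices of $N_P(v)\setminus C$. Color it by the Four Color Theorem~\cite{AppHak77}.
\end{proof}

The third is a consequence of Sutner's theorem~\cite{Sut89}, and is used in the same way in~\cite[Section~2]{JimLinSam26}.

\begin{lemma}
\label{lem:forest}
Every forest has an independent set $S$ such that each vertex outside $S$ has an odd number of neighbors in $S$.
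\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix over $\mathbb{F}_2$. If $(A+I)z=0$, then $\mathbf{1}^{T}z=z^{T}(A+I)z=0$. Since $A+I$ is symmetric, it follows that $(A+I)x=\mathbf{1}$ has a solution. Let $S$ be its support. Vertices outside $S$ have an odd number of neighbors in $S$. The set $S$ induces a forest with all degrees even, so it is independent.
\end{proof}

Now suppose that Theorem~\ref{thm:main} fails, and let $G$ be a counter-example of minimum order. By Lemma~\ref{lem:degree}, $G$ is connected and $\delta(G)\geq4$. Put $P=G-y$ and $M=N_G(y)$, and fix a vertex $u\in M$. Every component of $P$ meets $M$.

\bigskip

\noindent \textbf{Claim 1.} \textit{There is a partition $V(P)=R\cup D\cup O$, with possibly empty parts, such that:}
\begin{itemize}
\item[(a)] \textit{$R\cup\{y\}$ is independent, and every vertex of $D$ has an odd number of neighbors in it;}
\item[(b)] \textit{$P[O]$ is outerplanar;}
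\item[(c)] \textit{$u$ and all its neighbors in $M$ belong to $D$;}
\item[(d)] \textit{every vertex of $R$ has a neighbor in $D\setminus\{u\}$;}
\item[(e)] \textit{every vertex of $O$ has at most one neighbor in $R$, and every vertex of $O\setminus M$ has a neighbor in $D$.}
\end{itemize}

\noindent We treat each component $Q$ of $P$ separately. Start by placing a vertex of $M\cap V(Q)$ in $D$, taking $u$ if $u\in V(Q)$. At any moment, let $U$ be the set of vertices of $Q$ placed so far, and let $N_1$ and $N_2$ be the sets of vertices at distance $1$ and $2$ from $U$ in $Q$. Write $r(v)$ for the current number of neighbors of $v$ in $R\cup\{y\}$. As long as $U\neq V(Q)$, use the first of the following rules that applies.

\begin{itemize}
\item[(R1)] If some $x\in N_1$ has odd $r(x)$, place $x$ in $D$.
\item[(R2)] If there is a vertex $v\in N_2\setminus M$, place $v$ in $R$ and one of its neighbors $x\in N_1$ in $D$.
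\item[(R3)] Place all of $N_1$ in $O$ and all of $N_2$ in $D$.
\end{itemize}

Each rule enlarges $U$ and keeps $Q[U]$ connected. A vertex entering $R$ has no neighbor in $U\cup\{y\}$. Hence $R\cup\{y\}$ stays independent, and $r$ never changes at a vertex placed in an earlier step. In (R2), the value $r(x)$ was even because (R1) did not apply, so it becomes odd. When (R3) is used, we have $N_2\subseteq M$ and no vertex of $N_2$ has a neighbor in $R$, so $r=1$ on $N_2$. This proves~(a).

Consider a use of (R3). Contracting $U$ yields a vertex adjacent to all of $N_1$, so $P[N_1]$ is outerplanar. After this step, all neighbors of $N_1$ in $P$ have been placed. Thus no edge joins the sets added to $O$ in two different steps, and (b) follows.

As long as only (R1) has been used in the component of $u$, any unplaced neighbor of $u$ in $M$ lies in $N_1$ and has $r=1$. So (R1) is repeated until all these neighbors are in $D$, which gives~(c). The vertex $x$ in (R2) gives~(d).

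For (e), consider the moments at which (R1) does not apply. At the first of them, $R\cap V(Q)$ is empty, and between two consecutive ones $R$ gains at most one vertex. At each of them, an unplaced vertex $z$ with a neighbor in $R$ lies in $N_1$, so $r(z)$ is even. Consequently, if $z\notin M$ gains its first neighbor in $R$, or $z\in M$ gains its second, then $z$ is placed in $D$ before the next such moment. It follows that vertices of $O\cap M$ have at most one neighbor in $R$, and vertices of $O\setminus M$ have none. Finally, a vertex $z\in O\setminus M$ had a neighbor in $U$ when it was placed. This neighbor is not in $R$, and by the proof of (b) it is not in $O$. Hence it is in $D$.\qed

\bigskip

Next we split the outerplanar part.

\bigskip

\noindent \textbf{Claim 2.} \textit{There is a partition $O=B\cup Z\cup F$, with possibly empty parts, such that:}
\begin{itemize}
\item[(a)] \textit{$B$ is independent and $P[F]$ is a forest;}
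\item[(b)] \textit{$Z\subseteq M$, and every vertex of $Z$ has exactly one neighbor in $B$, which also lies in $M$;}
\item[(c)] \textit{every vertex of $B\cap M$ has a neighbor in $Z$ or two adjacent neighbors in $F$;}
\item[(d)] \textit{every vertex of $F$ with at least two neighbors in $O$ has a neighbor in $F\cup Z$.}
\end{itemize}

\noindent A connected outerplanar graph can be built from a single vertex by two operations: adding a pendant vertex, and adding an \textit{ear}. Here an ear is a path $xz_1\ldots z_kx'$, where $k\geq1$, the vertices $z_i$ are new, and $xx'$ is an existing edge. Indeed, each block can be started with a pendant edge, and its inner faces can then be added one at a time along the weak dual tree.

Build each component of $P[O]$ in this way. Place the initial vertex and all pendant vertices in $F$. For an ear $xz_1\ldots z_kx'$, use the first of the following cases that applies.
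\begin{itemize}
\item[(E1)] If $x\notin F$ or $x'\notin F$, place all the $z_i$ in $F$.
\item[(E2)] If $k=1$, place $z_1$ in $B$.
\item[(E3)] If some $z_i$ is not in $M$, place one such vertex in $B$ and the other new vertices in $F$.
\item[(E4)] Place $z_1$ in $B$, $z_2$ in $Z$, and the other new vertices in $F$.
\end{itemize}

No ear lies entirely in $F$, so $P[F]$ remains a forest. A new vertex placed in $B\cup Z$ has all its older neighbors in $F$. Hence the only edges within $B\cup Z$ are the edges $z_1z_2$ from (E4), and both their ends lie in $M$. This proves (a) and~(b). A vertex of $B\cap M$ comes from (E2) or (E4), which gives~(c).

Every ear forms, together with $xx'$, a cycle that has at most one vertex in $B$. So a vertex on such a cycle has a neighbor in $F\cup Z$. The same holds for a vertex to which a pendant vertex was attached. Any other vertex has at most one neighbor in $O$, and (d) follows.\qed

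\bigskip

The vertex $u$ now serves as a switch. Put
\[
B_0=B\qquad\text{and}\qquad B_1=\bigl(B\setminus N(u)\bigr)\cup\{u\}.
\]
Both sets are independent. By Claim~1(c),
\begin{equation}
\label{eq:switch}
\text{no vertex of $O\cap M$ is adjacent to $u$.}
\end{equation}
Therefore $|B_1\cap M|=|B_0\cap M|+1$. Let $B^*$ be the one of $B_0,B_1$ whose intersection with $M$ has odd size.

Let $S\subseteq F$ be the set given by Lemma~\ref{lem:forest} for the forest $P[F]$, and put $C=R\cup B^*\cup S$. Color $P-C$ with $1,2,3,4$ according to Lemma~\ref{lem:contract}. Give the color $5$ to $R\cup\{y\}$, the color $6$ to $B^*$, and the color $7$ to $S$. These three sets are independent and pairwise disjoint, so we have a proper $7$-coloring of $G$.

\bigskip

\noindent \textbf{Claim 3.} \textit{Every vertex outside $R\cup(B\cap B^*)\cup S$ is satisfied.}

\medskip

\noindent The vertex $y$ is satisfied by the color $6$, due to the choice of $B^*$. The vertices of $D$, including $u$, are satisfied by the color $5$, and those of $F\setminus S$ by the color $7$.

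Let $z\in Z$. By Claim~2(b) and~\eqref{eq:switch}, neither $z$ nor its only neighbor in $B$ is adjacent to $u$. So $z$ has exactly one neighbor in $B^*$. Finally, if $v\in B\setminus B^*$, then $B^*=B_1$ and $v$ is adjacent to $u$. As $B$ is independent, $u$ is the only neighbor of $v$ in $B^*$.\qed

\bigskip

\noindent \textbf{Claim 4.} \textit{Every vertex $v\in R\cup(B\cap B^*)\cup S$ has a neighbor in $V(P)\setminus C$.}

\medskip

\noindent The sets $D\setminus\{u\}$, $Z$ and $F\setminus S$ are disjoint from $C$. So for $v\in R$ the claim follows from Claim~1(d).

Let $v\in B\cap B^*$. If $v\in M$, we use Claim~2(c), noting that two adjacent vertices cannot both be in $S$. If $v\notin M$, then $v$ has a neighbor $x\in D$ by Claim~1(e). Were $x\in C$, we would have $x=u\in B^*$, contrary to the independence of $B^*$.

Let $v\in S$, and suppose that all its neighbors in $P$ lie in $C$. Since $S$ is independent, $v$ has no neighbor in $F\cup Z$. So it has at most one neighbor in $O$, by Claim~2(d). It has at most one neighbor in $R$, by Claim~1(e). Its only other possible neighbors are $u$ and $y$, and by~\eqref{eq:switch} it is not adjacent to both. Thus $d_G(v)\leq3$, whereas $\delta(G)\geq4$.\qed

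\bigskip

By Claim~4 and Lemma~\ref{lem:contract}, each vertex not covered by Claim~3 has one of the colors $1,2,3,4$ exactly once in its neighborhood. So the coloring is odd, contrary to the choice of $G$. This proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:many}}

The graph $K_{t+4}$ shows that both parts are best possible. Put $P=G-Y$. We first show that five vertices of $Y$ can share their colors with $P$.

\bigskip

\noindent \textbf{Claim 5.} \textit{Let $y_1,\ldots,y_5\in Y$ be distinct. Then $G[V(P)\cup\{y_1,\ldots,y_5\}]$ has a proper $9$-coloring in which $y_1,\ldots,y_5$ have distinct colors and every vertex of $P$ with a neighbor in $P$ is satisfied.}

\medskip

\noindent Choose a maximal set $R\subseteq V(P)$ such that the vertices of $R\cup\{y_5\}$ are pairwise at distance at least $3$ in $G[V(P)\cup\{y_5\}]$. Let $D$ be the set of vertices of $P$ with a neighbor in $R\cup\{y_5\}$. Each of them has exactly one such neighbor. By maximality, every vertex of $O=V(P)\setminus(R\cup D)$ has a neighbor in $D$.

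Using the Four Color Theorem, partition $O$ into independent sets $O_1,\ldots,O_4$. Put $C_i=O_i\setminus N(y_i)$ for $1\leq i\leq4$, and $C_5=R$. Give the color $4+i$ to $C_i\cup\{y_i\}$ for $1\leq i\leq5$. Color the rest of $P$ with $1,2,3,4$ by Lemma~\ref{lem:contract}, applied with $C=C_1\cup\cdots\cup C_5$. The coloring is proper.

The color $9$ occurs exactly once in the neighborhood of each vertex of $D$. The color $4+i$ occurs exactly once in the neighborhood of each vertex of $O_i\setminus C_i$, namely on $y_i$. Every vertex of $C$ with a neighbor in $P$ has one in $D$, so it is satisfied by Lemma~\ref{lem:contract}.\qed

\bigskip

For $(i)$, apply Claim~5 and give each of the other $t-5$ vertices of $Y$ a new color of its own. A vertex of $P$ that has no neighbor in $P$ is satisfied too, since the colors on $Y$ are distinct.

\medskip

For $(ii)$, let $G$ be a $t$-apex graph of minimum order with $\chi_o(G)>t+4$. It has more than $t$ vertices, so we may take $|Y|=t$. Put $s=\lfloor\sqrt{18t}\rfloor$. As $t\geq302$, we have $t\geq4s+7$, and Lemma~\ref{lem:degree} gives $\delta(G)\geq2s+6$. Call a vertex \textit{poor} if it has at most $2s+5$ neighbors in $Y$. Every poor vertex has a neighbor in $P$. Let $X$ be the set of poor vertices in $Y$, and put $m=\min\{|X|,s\}$.

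\bigskip

\noindent \textbf{Claim 6.} \textit{$G$ has a proper $(t+4-m)$-coloring that satisfies every vertex outside $X$ and uses only the colors $1,\ldots,9$ on $P$.}

\medskip

\noindent Choose $m$ vertices of $X$. Each of them has at least $t-m-(2s+5)\geq m$ non-neighbors among the other $t-m$ vertices of $Y$. Hence $Y$ contains $m$ disjoint pairs of non-adjacent vertices. Apply Claim~5 to five vertices of $Y$ outside these pairs. Then use a new color for each pair, and a new color for each remaining vertex of $Y$. This takes $9+m+(t-5-2m)=t+4-m$ colors.

Poor vertices of $P$ are satisfied by Claim~5. All but at most $2m+5$ vertices of $Y$ form a color class on their own. A vertex that is not poor is adjacent to one of these, so it is satisfied as well.\qed

\bigskip

It remains to satisfy $X$ with $m$ further colors. We only split color classes, which keeps the coloring proper and keeps satisfied vertices satisfied. If $m=|X|$, choose a neighbor of each vertex of $X$ and give each chosen vertex a color of its own.

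Suppose then that $m=s$. Partition $X$ into sets $X_1,\ldots,X_9$ so that every vertex of $X_i$ has a neighbor of color $i$. For each nonempty $X_i$, split the class of color $i$ into the least number $a_i$ of parts such that every vertex of $X_i$ has an odd number of neighbors in some part. Such a splitting exists, as singletons will do. We count as in the bound of Pach and Tardos~\cite{PacTar09} for conflict-free colorings. No two parts can be merged. So for any two parts, some vertex of $X_i$ has an odd number of neighbors in these two parts and in no other. Thus $\binom{a_i}{2}\leq|X_i|$, and by the Cauchy--Schwarz inequality the number of new colors is
\[
\sum_i(a_i-1)\leq\sum_{i=1}^{9}\sqrt{2|X_i|}\leq\sqrt{18t}.
\]
This number is an integer, hence at most $s=m$. We have obtained an odd $(t+4)$-coloring of $G$, a contradiction.

\section{Further work}

For planar graphs, the value $7$ can be lowered under an assumption on the vertices of even degree. This is a direct consequence of the tools of Section~2.

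\begin{proposition}
\label{prop:even}
Let $G$ be planar, and let $X$ be its set of vertices of positive even degree.
\begin{itemize}
\item[$(i)$] If $G[X]$ is a forest, then $\chi_o(G)\leq5$.
\item[$(ii)$] If $X$ can be partitioned into two induced forests and every vertex of $X$ lies in a triangle of $G$, then $\chi_o(G)\leq6$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:forest} to each forest, and give each resulting independent set a color of its own. Let $C$ be the union of these sets. All vertices outside $C$ are satisfied, however the coloring is completed with other colors. Every vertex of $C$ has a neighbor outside $C$: in $(i)$ because $C$ is independent, and in $(ii)$ because $G[C]$ is bipartite. Now apply Lemma~\ref{lem:contract}.
\end{proof}

Part $(ii)$ covers the triangulations whose dual is Hamiltonian, since the two sides of a Hamiltonian cycle of the dual induce trees. Given the recently announced proof of Barnette's conjecture~\cite{Ope26}, these include all Eulerian triangulations. In general, two forests are not available, and the following is open.

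\begin{problem}
Are all planar graphs odd $6$-colorable? Are all apex graphs?
\end{problem}

The threshold in Theorem~\ref{thm:many}$(ii)$ was not optimized. The bound $t+4$ fails for $t=0$ because of $C_5$, and we know of no other exceptional value.

\begin{problem}
Is $\chi_o(G)\leq t+4$ for every $t\geq1$ and every $t$-apex graph $G$?
\end{problem}

Finally, the authors of~\cite{PetSkr22} asked for the largest odd chromatic number of a graph embeddable in a given surface, and suggested that it may be the Heawood number. Lemma~\ref{lem:degree} confirms this for all but finitely many surfaces. We use the Map Color Theorem~\cite{Rin74}: on a surface of Euler genus $g\geq3$, the largest chromatic number of an embeddable graph is $H(g)=\lfloor(7+\sqrt{1+24g})/2\rfloor$.

\begin{proposition}
On a surface of Euler genus $g\geq27000$, the largest odd chromatic number of an embeddable graph is $H(g)$.
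\end{proposition}

\begin{proof}
Only the upper bound needs a proof. Put $q=H(g)\geq400$, and let $G$ be a counter-example of minimum order $n$. Then $n>q$, and $\delta(G)\geq q/2$ by Lemma~\ref{lem:degree}. Euler's formula and the definition of $q$ give
\begin{equation}
\label{eq:euler}
\sum_{v\in V(G)}(d(v)-6)\leq6(g-2)<q^2-5q.
\end{equation}
In particular, $n<2.05q$.

Suppose that $n<1.25q$, and take a proper coloring that uses exactly $q$ colors. At most $2(n-q)<q/2$ vertices lie in classes of size at least two. So every vertex has a neighbor whose color is used only once, and the coloring is odd. Hence $n\geq1.25q$.

Let $k=\chi(G)$. At least $k$ vertices have degree at least $k-1$. If $k>0.93q$, then the sum in~\eqref{eq:euler} is at least
\[
k\left(k-1-\tfrac q2\right)+n\left(\tfrac q2-6\right)\geq1.0249q^2-8.43q>q^2-5q,
\]
which is impossible. So $k\leq0.93q$.

As $\delta(G)>0.24n$, for every vertex set $W$ some vertex has at least $0.24|W|$ neighbors in $W$. A greedy choice therefore gives a set $T$ that meets all neighborhoods and has size at most $1+3.65\ln(2.05q)\leq0.07q$. Take a proper $k$-coloring and give each vertex of $T$ a new color. The result is an odd $q$-coloring, a contradiction.
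\end{proof}

For the torus the answer is still only known to lie between $7$ and $9$.

\end{document}
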